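\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,graphicx}
\usepackage[authoryear]{natbib}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}
\def\bbR{\mathbb{R}}\def\bbE{\mathbb{E}}\def\bbP{\mathbb{P}}
\def\pE{\widetilde{\mathbb{E}}}
\def\tX{\mathcal{X}}\def\tY{\mathcal{Y}}\def\tE{\mathcal{E}}\def\tS{\mathcal{S}}
\def\tT{\mathcal{T}}\def\tP{\mathcal{P}}\def\tN{\mathcal{N}}\def\tK{\mathcal{K}}
\def\tG{\mathcal{G}}\def\tZ{\mathcal{Z}}
\def\SNR{\mathrm{SNR}}\def\Mat{\mathrm{Mat}}\def\HO{\mathrm{HOSVD}}\def\SPH{\mathrm{SPH}}
\def\vt{\vartheta}\def\ind{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Multiway Spherical Clustering under\\ Arbitrary Degree Heterogeneity}
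\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study clustering in the degree-corrected tensor block model of order $K$ and dimension $p$, with a fixed number of clusters. Hu and Wang obtained exact clustering in polynomial time at signal-to-noise ratio $\SNR\gtrsim p^{-K/2}\log p$, assuming i.i.d.\ noise and degrees that are balanced, bounded below and locally stable. We remove these assumptions and determine how the degrees affect the problem. First, we find the local Gaussian minimax risk up to a constant factor for every degree sequence, which gives a necessary and sufficient condition for exact recovery. Second, for $K\ge3$ and every $c>0$, a polynomial-time algorithm attains this risk whenever $\SNR\ge cp^{-K/2}$. Its guarantee extends to independent sub-Gaussian noise, including Bernoulli data. Third, $p^{-K/2}$ is only the worst case. For bounded noise variance and any degree profile shared by the clusters, we give an explicit computational critical value, with an algorithm and a low-degree lower bound that match up to logarithmic factors. For Pareto degrees of tail index $\alpha$, the statistical-computational gap starts to shrink at $\alpha=4$ and closes at $\alpha=2K/(K-1)$.
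\end{abstract}

\section{Introduction}

Data indexed by three or more sets of entities arise in genomics, neuroimaging and network science, and a basic task is to group the entities along each index. The tensor block model (TBM) formalizes this task by taking the mean of the array to be constant on blocks \citep{wz,han}. Real entities also differ in overall activity, and a few hubs may be far more active than the rest. The degree-corrected tensor block model (dTBM) accounts for this by attaching a positive multiplier, the degree, to each node \citep{ke,hw}.

\citet{hw} described the phase transition of the order-$K$ dTBM in terms of an angle-based signal-to-noise ratio (SNR). They placed the statistical critical value at $p^{-(K-1)}$ and the computational critical value at $p^{-K/2}$, as in the model without degrees. Their algorithmic guarantee has three hypotheses on the degrees. The $\ell_2$-norms of the degree vectors of different clusters must agree up to a factor $1+o(1)$, all degrees must exceed a constant, and a local linear stability condition must hold. For Bernoulli data their initialization has rate $p^{-\lfloor K/2\rfloor}$, and they left open whether $p^{-K/2}$ is attainable. We ask what happens for arbitrary degrees.

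{\bf Our contributions.}
\begin{itemize}[leftmargin=*]
\item We determine the local minimax misclustering risk up to a constant factor, with no hypothesis on the degrees or the SNR (Theorem~\ref{thm:stat}). The risk is an average of Gaussian tail probabilities, one for each node. Exact recovery is possible if and only if their sum tends to zero.
\item We attain this risk in polynomial time when $\SNR\ge cp^{-K/2}$, for any fixed $c>0$ (Theorem~\ref{thm:worst}). This removes the three degree hypotheses and the logarithm of \citet{hw}, and answers their question on Bernoulli data.
\item We find the computational critical value for every degree profile shared by the clusters (Theorem~\ref{thm:profile}). It can be polynomially smaller than $p^{-K/2}$. Heavy tails can remove the statistical-computational gap entirely (Corollary~\ref{cor:pareto}).
\end{itemize}

{\bf Related work.} Table~\ref{tab} compares the closest guarantees.
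\begin{itemize}[wide]
\item \textit{Tensor block models.} \citet{han} identified the two critical exponents without degrees. \citet{zc} allowed heteroskedastic noise, and \citet{vl} proved weak consistency for sparse count data, both without degrees. \citet{ke} treated degree-corrected hypergraphs under a singular-value condition on the core.

\item \textit{Sharp risk in matrix models.} \citet{gao} found the minimax exponent for degree-corrected networks. Weighted clustering of normalized rows and leave-one-out refinement, which we use, both appear there. For the ordinary stochastic block model, \citet{mns} gave a necessary and sufficient condition for exact recovery of a planted bisection, and \citet{zhou} gives a constant-factor oracle bound and reviews earlier ones. \citet{arts} studies the exact recovery threshold in a degree-corrected Poisson network.

\item \textit{Tensor PCA.} For a rank-one signal, polynomial time suffices at any constant multiple of the spectral threshold \citep{kx,li}; see also \citet{bknpw}. We need such a result for low Tucker rank, without a singular-value gap and with unequal noise variances. We use the relaxation of \citet{bm} and the Cauchy--Schwarz certificate of \citet{hss}. Our bound on the relaxation averages an operator over many tensor copies, an idea from quantum information analyzed by \citet{lancien}. Exhaustive search over a few large coordinates is familiar from sparse tensor PCA \citep{cd}.

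\item \textit{Low-degree lower bounds.} We use the cumulant bound of \citet{sw} after revealing some labels. Conditioning on latent variables was used by \citet{egv}. \citet{fs} give sharp low-degree estimation thresholds for planted hypergraphs and tensor PCA. To our knowledge, the dependence of the threshold on a degree sequence is new.
\end{itemize}

\begin{table}[t]
\centering
\resizebox{\textwidth}{!}{\begin{tabular}{l|ccc}
\hline
&\citet{han}&\citet{hw}&This paper\\\hline
Degrees&constant&balanced, bounded below, stable&arbitrary\\
SNR for polynomial time&$p^{-K/2}$ up to logarithms&$Cp^{-K/2}\log p$&$cp^{-K/2}$, any $c>0$\\
Risk determined up to&a constant in the exponent&a constant in the exponent&a constant factor\\
Degree-dependent threshold&--&no&yes\\\hline
\end{tabular}}
\caption{Guarantees for order $K\ge3$ and a fixed number of clusters.}\label{tab}
\end{table}

{\bf Notation.} Calligraphic letters denote tensors, $\Mat_k$ is the mode-$k$ unfolding, and $\times_k$ is the mode-$k$ product. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. Put $x^\circ=x/\|x\|$, with $0^\circ=0$. The Tucker ranks of a tensor are the ranks of its unfoldings. The standard normal distribution function is $\Phi$. The integers $K,r\ge2$ are fixed and $p$ is large. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $K$, $r$ and the constants $c_1,\dots,c_6$ below.

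{\bf Organization.} Section~\ref{sec:model} gives the model and Section~\ref{sec:limits} the critical values. Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:compare} discusses the scope of the results, and Section~\ref{sec:sketch} outlines the proofs. Complete proofs are in the Appendix.

\section{Model formulation and motivations}\label{sec:model}

\subsection{Degree-corrected tensor block model}
We observe an order-$K$ tensor $\tY\in\bbR^{p\times\cdots\times p}$ with
\begin{equation}\label{eq:model}
\tY=\tX+\tE,\qquad \tX=\tS\times_1\Theta_1M_1\times_2\cdots\times_K\Theta_KM_K .
\end{equation}
Here $\tS\in\bbR^{r\times\cdots\times r}$ is the core. On mode $k$, the labels are $z_k:[p]\to[r]$, the membership matrix is $M_k(i,a)=\ind\{z_k(i)=a\}$, and $\Theta_k=\mathrm{diag}(\theta_k)$ holds the positive degrees. The noise entries are independent and satisfy $\bbE e^{t\tE(i_1,\dots,i_K)}\le e^{t^2\sigma^2/2}$ for all real $t$. By \emph{Gaussian noise} we mean i.i.d.\ $N(0,\sigma^2)$ entries.

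Let $S_k=\Mat_k(\tS)$. We use the parameter space $\tP$ of \citet{hw}: for all $k$ and $a$,
\[
\frac{c_1p}{r}\le|z_k^{-1}(a)|\le\frac{c_2p}{r},\qquad c_3\le\|S_{k,a:}\|\le c_4,\qquad\sum_{z_k(i)=a}\theta_k(i)=|z_k^{-1}(a)|,
\]
and the angle gap $\Delta_{\min}=\min_k\min_{a\ne b}\|S_{k,a:}^\circ-S_{k,b:}^\circ\|$ is positive. Set $\SNR=\Delta_{\min}^2/\sigma^2$. The \emph{mass} of a cluster is $N_{k,a}=\sum_{z_k(i)=a}\theta_k(i)^2$, and $N_{k,a}\ge c_1p/r$ by Cauchy--Schwarz. The loss is $\ell(\hat z,z)=p^{-1}\min_\pi|\{i:\hat z(i)\ne\pi(z(i))\}|$, where $\pi$ ranges over permutations of $[r]$.

\subsection{Motivating examples}
\paragraph{Binary observations} Independent Bernoulli entries with mean $\tX$ satisfy \eqref{eq:model} with $\sigma=1/2$. Their variances differ from entry to entry.

\paragraph{Heavy-tailed degrees} Suppose the degrees are drawn from a Pareto law with tail index $\alpha>1$ and then normalized. This is a simulation setting of \citet{hw}. For $\alpha<2$ the ratio of two cluster masses does not tend to one, so their balance hypothesis fails.

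\subsection{Margins under the angle gap condition}
Fix a mode $k$ and drop it from the notation. The rows of $X=\Mat_k(\tX)$ lie on $r$ rays:
\[
X_{i:}=\rho_iu_{z(i)},\qquad\rho_i=\|X_{i:}\|,\qquad\|u_a\|=1 .
\]
Put $\Delta_{ab}=\|u_a-u_b\|$, $\Delta_a=\min_{b\ne a}\Delta_{ab}$ and $\Delta_X=\min_a\Delta_a$. The \emph{margins} of node $i$ are
\[
d_i=\frac{\rho_i\Delta_{z(i)}}{2\sigma},\qquad d_i^*=\frac{\rho_i\Delta_X}{2\sigma}\le d_i .
\]
Thus $\sigma d_i$ is the distance from $X_{i:}$ to the nearest hyperplane that bisects its ray and another ray. Let $\Psi(d)=\Phi(-d)$ for Gaussian noise and $\Psi(d)=e^{-d^2/2}$ otherwise. Define
\[
R_k=\frac1p\sum_i\Psi(d_i),\qquad R_k^*=\frac1p\sum_i\Psi(d_i^*)\ge R_k .
\]
We call $R_k$ the \emph{oracle risk}. For Gaussian noise it is within a factor $r-1$ of the risk of assigning each slice to the nearest true ray.

\begin{lem}[Margins and SNR]\label{lem:margin}
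In $\tP$, every node satisfies $d_i^2\gtrsim\theta(i)^2(\min_{k,a}N_{k,a})^{K-1}\SNR$. On a mode and in a cluster attaining $\Delta_{\min}$, we also have $d_i^2\lesssim\theta(i)^2(\max_{k,a}N_{k,a})^{K-1}\SNR$.
\end{lem}

Unequal masses can shrink the angle between two slices, but they lengthen the slices by enough to compensate. This is why no balance condition is needed.

\section{Statistical-computational critical values}\label{sec:limits}

\subsection{Assumptions}
Theorems~\ref{thm:stat} and~\ref{thm:worst} assume only membership in $\tP$. To state how the computational threshold depends on the degrees, we specify their upper tail. Whenever profiles are used, $n=p/r$ is an integer.

\begin{defn}[Degree profile]\label{def:profile}
A profile is a sequence $\vt_1\ge\dots\ge\vt_n\ge c_5>0$ with average one. The class $\tP(\vt)$ consists of the members of $\tP$ such that, in every cluster of every mode, the $m$-th largest degree $\theta_{(m)}$ satisfies
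\[
c_6^{-1}(1+\vt_m)\le1+\theta_{(m)}\le c_6(1+\vt_m)\quad\text{for all }m\ge1 .
\]
Here $c_6\ge1$, and both sequences are padded with zeros.
\end{defn}

Small degrees remain unrestricted. Put $N=\sum_l\vt_l^2$, so that $N_{k,a}\asymp N$ in $\tP(\vt)$. Define
\begin{equation}\label{eq:Lambda}
q_m=\sum_{l\le m}\vt_l^2,\quad h_m^2=\sum_{l>m}\vt_l^4,\quad
\Lambda(\vt)=\min_{1\le m<n}\max\big\{q_m^{K-1}\vt_{m+1}^2,\ q_m^{K-2}h_m^2,\ h_m^K\big\}.
\end{equation}
To interpret $\Lambda$, suppose that the $m$ largest nodes of each cluster have been classified. Contracting a mode against these nodes multiplies the squared signal by about $q_m$. One may contract $K-1$ modes and classify the next node, contract $K-2$ modes and solve a matrix problem, or solve a tensor problem on the remaining nodes. The three terms measure these options, and the minimum finds the bottleneck.

We always have $p^{K/2}\lesssim\Lambda\le N^{K-1}$. For the lower bound, use the third term when $m\le n/2$ and the first otherwise. For the upper bound, take $m=n-1$.

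\subsection{Statistical critical value}
Given $\tX\in\tP$ and a mode $k$, let $T$ consist of the $\lfloor c_1p/(4r)\rfloor$ nodes with the smallest $\rho_i$. Let $\tN_k(\tX)$ be the set of tensors with mode-$k$ rows $\rho_iu_{z'(i)}$, where $z'=z$ outside $T$. All members have the same $R_k^*$. They belong to $\tP$ with relaxed constants, and their SNR is of the same order as that of $\tX$ (Appendix~\ref{app:stat}).

\begin{thm}[Statistical critical value]\label{thm:stat}
Let $K\ge2$, $\tX\in\tP$ and $k\in[K]$.
\begin{itemize}[wide]
\item \textbf{Impossibility.} Under Gaussian noise, every estimator satisfies
\[
\max_{\tN_k(\tX)}\bbE\,\ell(\hat z_k,z_k)\ge cR_k^*,\qquad\max_{\tN_k(\tX)}\bbP\big(\ell(\hat z_k,z_k)>0\big)\ge1-e^{-cpR_k^*}.
\]
\item \textbf{Achievability.} Under the noise of \eqref{eq:model}, least squares followed by Sub-algorithm~3 gives
\begin{equation}\label{eq:oracle}
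\bbE\,\ell(\hat z_k,z_k)\le CR_k+Cp^{-10}.
\end{equation}
\end{itemize}
Hence, under Gaussian noise, the minimax risk over $\tN_k(\tX)$ is of order $R_k^*$, up to the additive term $p^{-10}$. Exact recovery over $\tN_k(\tX)$ with probability tending to one is possible if and only if $\sum_i\Phi(-d_i^*)\to0$.
\end{thm}

\begin{example}[Second-order threshold]
Take equal cluster sizes, core rows of norm one and all degrees equal to one, unknown to the estimator. On a mode attaining $\Delta_{\min}$, we have $(d_i^*)^2=n^{K-1}\SNR/4$. The criterion becomes
\[
n^{K-1}\SNR-8\log p+4\log\log p\to\infty .
\]
\end{example}

\subsection{Computational critical value}
For $K=2$, least squares is a truncated SVD, so the estimator in Theorem~\ref{thm:stat} already runs in polynomial time. We now take $K\ge3$. The algorithm of Section~\ref{sec:alg} has an integer parameter $L\ge1$ and runs in time $p^{O(L)}$. Its only other inputs are $\tY$ and $r$.

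\begin{thm}[Polynomial time for arbitrary degrees]\label{thm:worst}
Let $K\ge3$, $\tX\in\tP$ and $1\le L\le\sqrt p$. If $\SNR\ge CL^{-1/2}p^{-K/2}$, then the algorithm satisfies \eqref{eq:oracle} on every mode. In particular, for each fixed $c>0$, polynomial time suffices when $\SNR\ge cp^{-K/2}$.
\end{thm}

By Lemma~\ref{lem:margin}, recovery is then exact with probability tending to one if $\theta_{\min}^2p^{K-1}\SNR\ge C\log p$. This allows degrees that vanish polynomially in $p$. The exponent $-K/2$ cannot be improved uniformly over $\tP$ under the hypergraphic planted clique conjecture \citep[Theorem 3]{hw}. It can be improved for a given profile.

For the lower bound we use the following prior. Index the nodes by $(l,a)\in[n]\times[r]$ and give $(l,a)$ the degree $\vt_l$. For $a\ge3$, node $(l,a)$ has label $a$. Nodes $(l,1)$ and $(l,2)$ have labels $(1,2)$ if $x_l=1$ and $(2,1)$ if $x_l=-1$, where the $x_l$ are independent uniform signs. All modes share these labels. Thus $x_ix_j$ records whether $(i,1)$ and $(j,1)$ lie in the same cluster.

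\begin{thm}[Computational critical value for a degree profile]\label{thm:profile}
Let $K\ge3$ and let $\vt$ be any profile.
\begin{itemize}[wide]
\item \textbf{Impossibility.} Assume Gaussian noise. For every $\Delta\in(0,\sqrt2]$ there is a core with $\Delta_{\min}=\Delta$ for which the prior above is supported on $\tP(\vt)$ and the following holds. If $i\ne j$ and $\vt_i\le2$, then every polynomial $f$ of degree at most $D$ satisfies
\[
\big(\bbE[f(\tY)x_ix_j]\big)^2\le CD^{K+1}\,\SNR\cdot\Lambda(\vt)\cdot\bbE f(\tY)^2 .
\]
\item \textbf{Polynomial-time achievability.} Let $\tX\in\tP(\vt)$ and $\sigma\le1$. If $\SNR\cdot\Lambda(\vt)\ge C\log^Kp$, then the algorithm with $L=1$ satisfies \eqref{eq:oracle} on every mode.
\end{itemize}
\end{thm}

At least half of the indices have $\vt_i\le2$. So if $\SNR\cdot\Lambda\le p^{-\varepsilon}$, polynomials of degree $p^{o(1)}$ are asymptotically uncorrelated with the co-membership of these nodes. In this sense the computational critical value is $1/\Lambda$.

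The statistical critical value is $N^{-(K-1)}$. Indeed, by Lemma~\ref{lem:margin} and Theorem~\ref{thm:stat}, the minimax risk is bounded away from zero if $N^{K-1}\SNR\lesssim1$. If the degrees are bounded below, exact recovery is possible once $N^{K-1}\SNR\ge C\log p$.

\begin{cor}[Pareto degrees]\label{cor:pareto}
Let $K\ge3$, $\sigma\le1$ and $\vt_l\propto l^{-1/\alpha}$, with $\alpha>1$ fixed. Up to logarithmic factors, $N^{-(K-1)}=p^{\gamma_{\rm stat}}$ and $1/\Lambda=p^{\gamma_{\rm comp}}$, where
\[
\gamma_{\rm stat}=-(K-1)\max\Big(1,\frac2\alpha\Big),\qquad
\gamma_{\rm comp}=\begin{cases}-K/2,&\alpha\ge4,\\ -2K/\alpha,&2K/(K-1)\le\alpha\le4,\\ \gamma_{\rm stat},&\alpha\le2K/(K-1).\end{cases}
\]
If $\alpha<2K/(K-1)$, no logarithm is lost. At \emph{every} SNR, the algorithm with $L=1$ satisfies $\sum_k\bbE\,\ell(\hat z_k,z_k)\le C\sum_kR_k+Cp^{-10}$ on $\tP(\vt)$. The constants may depend on $\alpha$.
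\end{cor}

\begin{rmk}[Statistical-computational gaps]
For $K=3$ and $2<\alpha<3$, the degrees have finite variance and leave the statistical exponent $-2$ unchanged. Nevertheless the computational exponent moves from $-3/2$ to $-2$. The gap therefore depends on the tail of the degrees as well as on the order of the tensor.
\end{rmk}

\section{Polynomial-time algorithm}\label{sec:alg}
We describe clustering on mode 1; the other modes are treated in the same way. Write $Y,X,E$ for the mode-1 unfoldings. An \emph{admissible projection} is a matrix $\Pi=\bigotimes_{k=2}^K\hat U_k\hat U_k^T$, where each $\hat U_k\in\bbR^{p\times r}$ has orthonormal columns. It is \emph{accurate} if $\|Y\Pi-X\|_F\le C\sigma\sqrt p$. The \emph{least squares} rule minimizes $\|Y-Y\Pi\|_F$ over all admissible projections.

The initialization finds an accurate projection in polynomial time, and the refinement converts it to labels. Ties are broken by a fixed rule. A step that is undefined on degenerate input returns an arbitrary fixed output.

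\subsection{Spherical clustering and convex denoising}

\textbf{Sub-algorithm 1: $\SPH(\hat B)$.} Let $\hat\rho_j=\|\hat B_{j:}\|$. Among all $r$-tuples $(v_1,\dots,v_r)$ of normalized nonzero rows of $\hat B$, minimize $\sum_j\hat\rho_j^2\min_a\|\hat B_{j:}^\circ-v_a\|^2$. Let $\tilde z(j)$ be the index of the center nearest to $\hat B_{j:}^\circ$. Return $\tilde z$ and the \emph{frame} $V$, whose $a$-th column is the normalization of $(\hat\rho_j\ind\{\tilde z(j)=a\})_j$.

Next let $x_1,\dots,x_K$ be vectors of $s$ indeterminates each. A level-$L$ pseudo-expectation is a linear functional $\pE$ on polynomials of degree at most $2KL$ such that
\[
\pE1=1,\qquad\pE f^2\ge0,\qquad\pE[(\|x_k\|^2-1)f]=0
\]
whenever the degrees permit. Let $\tK_L$ be the set of all tensors $\pE[x_1\otimes\cdots\otimes x_K]$. It is compact, convex and symmetric, decreases with $L$, and contains all unit rank-one tensors. It lies in the Frobenius unit ball by Cauchy--Schwarz. Projection onto a multiple of $\tK_L$ is a semidefinite program of size $s^{O(L)}$.

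Let $\HO$ be the higher-order SVD truncated to Tucker ranks $r$ \citep{dl}, and put $A=(2r)^{(K-1)/2}$. Given an $s\times\cdots\times s$ tensor $\tY$, set $\tX_0=\HO(\tY)$ and $b_t=2^{1-t}\|\tY-\tX_0\|_F$. Perform $\lceil K\log_2s\rceil$ iterations of
\begin{equation}\label{eq:iter}
\tX_{t+1}=\HO\big(\tX_t+\mathrm{Proj}_{Ab_t\tK_L}(\tY-\tX_t)\big).
\end{equation}

\begin{lem}[Gap-free denoising]\label{lem:denoise}
If $\tY=\tX+\tE$ and $\tX$ has Tucker ranks at most $r$, then the last iterate is within Frobenius distance $C\sup_{\tT\in\tK_L}\ang{\tE,\tT}$ of $\tX$.
\end{lem}

\begin{lem}[Width of the relaxation]\label{lem:width}
Let $K\ge3$, let $\tG$ have i.i.d.\ $N(0,1)$ entries, and put $\omega_s=\bbE\sup_{\tT\in\tK_L}\ang{\tG,\tT}$. Then $\omega_s\lesssim s^{K/4}\min(L,\sqrt s)^{-1/4}$.
\end{lem}

\subsection{Initialization by a degree cascade}
The allowed \emph{sizes} are $p$ and the numbers $2^jr<p$ with $j\ge0$. Let $I_k(s)$ index the $s$ mode-$k$ slices of $\tY$ with the largest norms. Frames computed on $I_k(s)$ are padded with zero rows.

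\textbf{Sub-algorithm 2: Degree cascade.} Each of three moves produces frames $V_2,\dots,V_K$.
\begin{itemize}[leftmargin=*]
\item \textit{Seed start.} Let each $V_k$ consist of $r$ distinct columns of the $p\times p$ identity.
\item \textit{Convex start at size $s$.} Apply \eqref{eq:iter} to $\tY$ restricted to $I_1(s)\times\cdots\times I_K(s)$. Obtain $V_k$ by applying $\SPH$ to the mode-$k$ unfolding of the result.
\item \textit{Expansion at size $s$.} For each $k\ge2$, restrict modes $1$ and $k$ of $\tY$ to $I_1(s)$ and $I_k(s)$. Multiply each mode $j\notin\{1,k\}$ by the old $V_j^T$. Obtain the new $V_k$ by applying $\SPH$ to the best rank-$r$ approximation of the mode-$k$ unfolding.
\end{itemize}
A \emph{run} is a start followed by zero or more expansions, at increasing sizes ending with $p$. At the end of a run, let $\hat U_k$ contain the top $r$ left singular vectors of $\Mat_k(\tY\times_{j\notin\{1,k\}}V_j^T)$, and form $\Pi$. Try all runs and return the $\Pi$ with the smallest $\|Y-Y\Pi\|_F$.

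The refinement will also apply this procedure to $\tY^{(i)}$, the tensor with mode-1 slice $i$ set to zero. Call $i$ \emph{dominant} if $\theta_1(i)^2>N_{1,z_1(i)}/4$. The \emph{working tensors} are $\tY$ and the $\tY^{(i)}$ with $i$ not dominant. The tensor $\tY^{(i)}$ follows \eqref{eq:model} with the same core and with $\theta_1(i)=0$. In a working tensor, each mass is at least $3/4$ of its original value.

For a working tensor, let $U_k(s)$ have as its $a$-th column the normalization of the vector $(\theta_k(j)\ind\{j\in I_k(s),z_k(j)=a\})_j$. Put
\[
Q(s)=\min_{k,a}\sum_{j\in I_k(s),\,z_k(j)=a}\theta_k(j)^2,\qquad Q_0=\min_{k\ge2,\,a}\max_{z_k(j)=a}\theta_k(j)^2,\qquad\kappa_s=s\log\frac{ep}s .
\]
Say that $s$ is \emph{reached} if some start, followed by expansions at increasing sizes, ends at size $s$ with $\|V_k-U_k(s)\|\le1/2$ for all $k\ge2$, up to the order of the columns.

\begin{thm}[Error for the degree cascade]\label{thm:cascade}
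With probability at least $1-p^{-11}$, the following holds for all working tensors. An allowed size $s$ is reached if either
\begin{enumerate}[label=(\alph*)]
\item $\SNR\cdot Q(s)^K\ge C(\omega_s^2+\kappa_s)$, or
\item $\SNR\cdot q^{K-2}Q(s)^2\ge C\kappa_s$, where $q=Q_0$ or $q=Q(s')$ for a reached size $s'<s$.
\end{enumerate}
If $p$ is reached, then Sub-algorithm 2 returns an accurate projection.
\end{thm}

\subsection{Angle-based refinement}

\textbf{Sub-algorithm 3: Leave-one-slice-out refinement.} Fix a rule that maps a tensor to an admissible projection.
\begin{enumerate}[leftmargin=*]
\item Compute $\Pi$ from $\tY$, then $(\tilde z,V)=\SPH(Y\Pi)$ and $\hat u_a=(V_{:a}^TY\Pi)^\circ$.
\item If $V(i,\tilde z(i))\ge1/4$, set $\hat z(i)=\tilde z(i)$.
\item For every other $i$, repeat Step 1 on $\tY^{(i)}$ to get centers $\hat u_a^{(i)}$. Choose $a$ to maximize $\ang{Y_{i:},\hat u_a^{(i)}}$. Let $\hat z(i)$ be the index $b$ for which $\hat u_b$ is closest to $\hat u_a^{(i)}$.
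\end{enumerate}

\begin{thm}[Error for the refinement]\label{thm:refine}
Let $K\ge2$. If, with probability at least $1-p^{-11}$, the rule is accurate on all working tensors, then Sub-algorithm 3 satisfies \eqref{eq:oracle}.
\end{thm}

\subsection{Practical issues}
The full algorithm is Sub-algorithm 3 with Sub-algorithm 2 as its rule. There are $O(\log p)$ sizes, $O(p)$ increasing sequences of sizes, and at most $p^{r(K-1)}$ seed starts. Each call to $\SPH$ examines at most $p^r$ tuples. Counting SVDs and semidefinite programs as polynomial-time operations, the total time is $p^{O(L)}$. The exponent is large, and the purpose of the algorithm is to locate the threshold. Theorem~\ref{thm:worst} needs only one run, the convex start at size $p$.

\section{Comparison with earlier guarantees}\label{sec:compare}
\begin{itemize}[wide]
\item \textit{Statistical results.} The lower bound of \citet{hw} uses degrees of order $\sigma p^{-(K-1)/2}$, whereas their upper bound assumes degrees bounded below. The two parts of Theorem~\ref{thm:stat} hold on the same class. As in their work, the statistical lower bound lets each mode have its own labels. Our upper bounds also cover shared labels.

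\item \textit{Computational results.} Their hardness result rests on a reduction. The lower bound in Theorem~\ref{thm:profile} is unconditional but concerns only low-degree polynomials. It is evidence of hardness for general algorithms, not a proof, and general forms of the low-degree conjecture have counterexamples \citep{buhai}. We do not determine the logarithmic factors in Theorem~\ref{thm:profile} or optimize the dependence on $L$ in Theorem~\ref{thm:worst}.

\item \textit{Settings not covered.} We keep $r$ fixed and the noise entries independent. The sub-Gaussian bound is not sharp for sparse counts. The profile-specific threshold is established for $\sigma\le1$ and for clusters with comparable upper tails. Without these conditions, Theorems~\ref{thm:stat}, \ref{thm:worst}, \ref{thm:cascade} and~\ref{thm:refine} still apply.
\end{itemize}

\section{Proof sketches}\label{sec:sketch}

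\subsection{Proof sketch of Theorems~\ref{thm:worst} and~\ref{thm:profile}}
We measure progress by the smallest singular value of $V_k^T\Theta_kM_k$. This quantity controls the distances between rays after contraction, which replaces the stability condition of \citet{hw}. The noise bounds are uniform over index sets, so the same data can be used in every move. Formula \eqref{eq:Lambda} guarantees that some move always increases the classified mass. For the lower bound, we reveal the $m$ largest labels at the bottleneck. Each nonzero cumulant then corresponds to a connected graph, and counting its edges gives the same three terms.

\subsection{Proof sketch of Theorem~\ref{thm:refine}}
An accurate projection estimates the rays with a small relative error $\eta$. A loss of order $\eta$ in the margins would change the risk by an unbounded factor. We show that, after the weighted refit, the error along the true rays is of order $\eta^2+\log p/p$. The margins are insensitive to first-order errors in orthogonal directions, so the risk changes by only a constant factor.

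\appendix
\section{Proofs}

\subsection{Preliminaries}
We use three published results.

\textbf{(T1)} Talagrand's comparison theorem \citep[Theorem 4.1]{liaw}. Let $\tE$ be noise as in \eqref{eq:model}, let $\tG$ be standard Gaussian, and let $\tK$ be a symmetric subset of the Frobenius unit ball. For $u\ge1$, with probability at least $1-2e^{-u^2}$,
\[
\sup_{\tT\in\tK}\ang{\tE,\tT}\le C\sigma\Big(\bbE\sup_{\tT\in\tK}\ang{\tG,\tT}+u\Big).
\]

\textbf{(T2)} The inequality of \citet[Theorem 3.3]{ht}. Let $G_i$ be independent $m\times m$ matrices with i.i.d.\ $N(0,1)$ entries. Let $B_i$ be fixed $D\times D$ matrices, and put $v(B)^2=\max(\|\sum_iB_iB_i^T\|,\|\sum_iB_i^TB_i\|)$. Then
\[
\bbE\Big\|\sum_iG_i\otimes B_i\Big\|\le C\sqrt{m+\log D}\;v(B).
\]
This form follows from their exponential moment bound for complex matrices, by taking traces and applying Jensen's inequality.

\textbf{(T3)} The cumulant bound \citep[Theorem 2.2]{sw}. Let $W$ be a bounded random vector, $x$ a bounded random scalar, and $Z$ an independent standard Gaussian vector. Write $\mathrm{cum}$ for the joint cumulant. For every polynomial $f$ of degree at most $D$,
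\[
\big(\bbE[xf(W+Z)]\big)^2\le\bbE f(W+Z)^2\cdot\sum_{d=0}^D\frac1{d!}\sum_{e_1,\dots,e_d}\mathrm{cum}(x,W_{e_1},\dots,W_{e_d})^2 .
\]

{\bf Low-rank tensors.} Suppose a tensor has Tucker ranks at most $2r$ on all modes but possibly one. Expanding those modes in orthonormal bases writes it as a sum of at most $A^2$ orthogonal rank-one tensors. Therefore it lies in $A$ times its Frobenius norm times the convex hull of the unit rank-one tensors.

{\bf The noise event.} Let $\Omega$ be the event that the following bounds hold for every working tensor, every $s\in[p]$, and every product $I$ of $K$ index sets of size $s$:
\begin{align}
\ang{\tE_I,\tT}&\le C\sigma\sqrt{\kappa_s}&&\text{for all unit rank-one }\tT,\label{eq:N1}\\
\ang{\tE_I,\tT}&\le C\sigma(\omega_s+\sqrt{\kappa_s})&&\text{for all }\tT\in\tK_L .\label{eq:N2}
\end{align}
The second bound is needed only for $K\ge3$. The unit rank-one tensors have Gaussian width $O(\sqrt s)$, by a $1/(2K)$-net on each sphere. There are at most $e^{K\kappa_s}$ choices of $I$, and $\kappa_s\ge\log p$. So (T1) with $u=C\sqrt{\kappa_s}$ and a union bound give $\bbP(\Omega)\ge1-p^{-11}$.

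On $\Omega$, each fiber of $\tE$ has norm at most $C\sigma\sqrt p$, so each slice has norm at most $C\sigma p^{(K-1)/2}$. Also,
\begin{equation}\label{eq:N3}
|\ang{\tE,\tT}|\le C\sigma\sqrt p\,\|\tT\|_F\quad\text{if $\tT$ has Tucker ranks at most $2r$ on modes }2,\dots,K .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:margin} and analysis of Sub-algorithm 1}
For unit vectors $u,v$ and $\rho,\rho'\ge0$, we have $\rho\|u-v\|\le\|\rho u-\rho'v\|+|\rho-\rho'|\le2\|\rho u-\rho'v\|$. By symmetry,
\begin{equation}\label{eq:basic}
\|\rho u-\rho'v\|\ge\tfrac12\max(\rho,\rho')\|u-v\| .
\end{equation}
So the distance from $x$ to the ray $\bbR_+y$ lies between $\frac12\|x\|\|x^\circ-y^\circ\|$ and $\|x\|\|x^\circ-y^\circ\|$. If a linear map satisfies $a\|x\|\le\|xW\|\le b\|x\|$ for all $x$, it scales such distances by a factor in $[a,b]$. Hence
\begin{equation}\label{eq:ray}
\tfrac a2\|x\|\|x^\circ-y^\circ\|\le\|xW\|\,\|(xW)^\circ-(yW)^\circ\|\le2b\|x\|\|x^\circ-y^\circ\| .
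\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:margin}]
We have $X_{i:}=\theta_k(i)S_{k,z(i):}W$ with $W=\bigotimes_{j\ne k}(\Theta_jM_j)^T$. The singular values of $\Theta_jM_j$ are the numbers $\sqrt{N_{j,a}}$. Apply \eqref{eq:ray} and the bounds on $\|S_{k,a:}\|$.
\end{proof}

\begin{lem}[Spherical clustering without balance]\label{lem:sph}
Let $B$ have rows $\rho_ju_{z(j)}$, with $\rho_j\ge0$ and $\|u_a\|=1$. Put
\[
w_a^2=\sum_{z(j)=a}\rho_j^2,\qquad\Gamma=\min_aw_a\Delta_a,\qquad U(j,a)=\rho_j\ind\{z(j)=a\}/w_a .
\]
Suppose $\|\hat B-B\|_F\le\epsilon$ and $\eta=\epsilon/\Gamma\le1/(200\sqrt r)$. After relabeling, the output of $\SPH(\hat B)$ satisfies
\[
\|V_{:a}-U_{:a}\|\le40\eta,\qquad\Delta_{ab}\sum_{z(j)=b}V(j,a)\rho_j\le800\eta\epsilon\quad(b\ne a).
\]
\end{lem}

\begin{proof}
Since $w_a\ge\Gamma/2>\epsilon$, each true cluster contains a nonzero row of $\hat B$. Choose in each cluster the normalized row closest to $u_a$. By \eqref{eq:basic}, this tuple has cost at most
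\[
4\sum_j\hat\rho_j^2\|\hat B_{j:}^\circ-u_{z(j)}\|^2\le16\epsilon^2 .
\]
For the optimal tuple, the errors $e_j=\|\hat\rho_jv_{\tilde z(j)}-B_{j:}\|$ therefore satisfy $\sum_je_j^2\le25\epsilon^2$. By \eqref{eq:basic} again, $w_a\min_b\|u_a-v_b\|\le10\epsilon$. Each $u_a$ thus has a center within $10\eta\Delta_a$. These centers are distinct, and we relabel them as $v_a$.

If $z(j)=b\ne a=\tilde z(j)$, then $\|u_b-v_a\|\ge\Delta_{ab}/2$, so
\begin{equation}\label{eq:mis}
\max(\rho_j,\hat\rho_j)\le4e_j/\Delta_{ab}.
\end{equation}
If $z(j)=\tilde z(j)=a$, then $|\hat\rho_j-\rho_j|\le e_j\le2e_j/\Delta_a$. Before normalization, the $a$-th columns of $V$ and $U$ therefore differ by at most $20\epsilon/\Delta_a\le20\eta w_a$. This gives the first claim, and shows that the unnormalized column of $V$ has norm at least $w_a/2$. By \eqref{eq:mis}, the left side of the second claim is at most $800\epsilon^2/(w_a\Delta_{ab})\le800\eta\epsilon$.
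\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:denoise} and~\ref{lem:width}}

\begin{proof}[Proof of Lemma~\ref{lem:denoise}]
Let $\nu=\sup_{\tK_L}\ang{\tE,\cdot}$. If $\tX'$ has Tucker ranks at most $r$, then $\|\tZ-\HO(\tZ)\|_F\le\sqrt K\|\tZ-\tX'\|_F$. Indeed, the squared HOSVD error is at most the sum of the squared best rank-$r$ errors of the $K$ unfoldings. Hence $\|\HO(\tZ)-\tX'\|_F\le H\|\tZ-\tX'\|_F$ with $H=1+\sqrt K$. Put $B=8AH^2$ and $\delta_t=\|\tX_t-\tX\|_F$.

Each $\tX-\tX_t$ lies in $A\delta_t\tK_L$. Taking the inner product of $\tX-\tX_0$ with $\tY-\tX_0$ gives $\delta_0\le b_0/2+A\nu$. Every entry of $\tE$ is at most $\nu$ in absolute value, so $b_0\le2\sqrt K\|\tE\|_F\le Bs^{K/2}\nu$. Thus the first time $t_0$ with $b_{t_0}\le B\nu$ is at most the number of iterations.

Suppose $t<t_0$ and $\delta_t\le b_t$, and let $\tT_t$ be the projection in \eqref{eq:iter}. Since $\tX-\tX_t\in Ab_t\tK_L$, the projection inequality gives
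\[
\|\tT_t-(\tX-\tX_t)\|_F^2\le\ang{\tE,\tT_t-(\tX-\tX_t)}\le2Ab_t\nu .
\]
Therefore $\delta_{t+1}\le H\sqrt{2Ab_t\nu}\le b_{t+1}$. If $t_0>0$, then $\delta_0\le b_0$, and induction gives $\delta_{t_0}\le B\nu$. If $t_0=0$, this bound follows from $\delta_0\le b_0/2+A\nu$.

Finally, $\|\tX_{t+1}-\tX_t\|_F\le H\|\tT_t\|_F\le HAb_t$ for every $t$. The iterates after time $t_0$ therefore move by at most $2HAB\nu$ in total.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Since $\tK_L$ decreases with $L$, we may assume $L\le\sqrt s$. If $v,v'$ are vectors of polynomials of degree at most $KL$ with $\pE\|v\|^2=\pE\|v'\|^2=1$, then Cauchy--Schwarz gives $\pE[v^THv']\le\|H\|$ for every matrix $H$. For a square matrix $F$, define
\[
\bar F=\frac1L\sum_{j=1}^LI^{\otimes(j-1)}\otimes F\otimes I^{\otimes(L-j)} .
\]
If $\|u\|^2=1$ modulo the constraints, then $u^TFu=(u^{\otimes L})^T\bar Fu^{\otimes L}$ modulo the constraints. Separating equal and unequal positions in $\sum_i\bar F_i\bar F_i^T$ and $\sum_i\bar F_i^T\bar F_i$ gives
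\begin{equation}\label{eq:avg}
v(\bar F)^2\le\frac{v(F)^2}L+\Big\|\sum_iF_i\otimes F_i^T\Big\| .
\end{equation}
Let $m=s^{\lfloor(K-1)/2\rfloor}\ge s$. All matrices $\bar F$ below have dimension $D\le(2m)^L$, so $\log D\lesssim m$.

\emph{Even $K$.} Split $x_3\otimes\cdots\otimes x_K=y\otimes w$ with $y,w$ of length $m$. Then
\[
f:=\ang{\tG,x_1\otimes\cdots\otimes x_K}=\sum_{a,b\in[s]}x_1(a)x_2(b)\,y^TG_{ab}w,
\]
where the $G_{ab}$ are independent standard Gaussian matrices. Put $u=(x_1,x_2)/\sqrt2$ and $F_{ab}=e_ae_{s+b}^T$, so that $x_1(a)x_2(b)=2u^TF_{ab}u$. Using the vectors $y\otimes u^{\otimes L}$ and $w\otimes u^{\otimes L}$, we get $\pE f\le2\|\sum_{a,b}G_{ab}\otimes\bar F_{ab}\|$. Here $v(F)^2=s$, and $\sum_{a,b}F_{ab}\otimes F_{ab}^T$ is a partial permutation matrix. By (T2) and \eqref{eq:avg},
\[
\omega_s\lesssim\sqrt{m(s/L+1)}\lesssim s^{K/4}L^{-1/2}.
\]

\emph{Odd $K$.} Split $x_2\otimes\cdots\otimes x_K=y\otimes w$ with $y,w$ of length $m$, so that $f=\sum_{i\in[s]}x_1(i)\,y^TG_iw$. Put $u=(y,w)/\sqrt2$ and $F(G)=\left(\begin{smallmatrix}0&G\\0&0\end{smallmatrix}\right)$. Then
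\[
(\pE f)^2\le\pE\sum_i(y^TG_iw)^2=2\,\pE\sum_i(w^TG_i^Ty)\,u^TF(G_i)u\le2\Big\|\sum_iG_i^T\otimes\overline{F(G_i)}\Big\| .
\]
We decouple the last expression. Let $\beta$ be a bilinear matrix-valued map, and let $G'$ be an independent copy of $G=(G_i)$. With $G^\pm=(G\pm G')/\sqrt2$, we have
\[
\beta(G,G)-\beta(G',G')=\beta(G^+,G^-)+\beta(G^-,G^+).
\]
Jensen's inequality and rotation invariance give $\bbE\|\beta(G,G)\|\le\|\bbE\beta(G,G)\|+2\bbE\|\beta(G',G)\|$.

Apply this first to $\sum_iG_i^T\otimes G_i$, whose mean is $s$ times a permutation matrix. Since $\bbE v(G)^2\le\bbE\sum_i\|G_i\|^2\lesssim sm$, (T2) gives $\bbE\|\sum_iG_i^T\otimes G_i\|\lesssim m\sqrt s$. This norm equals $\|\sum_iF(G_i)\otimes F(G_i)^T\|$. By \eqref{eq:avg},
\[
\bbE\,v\big(\overline{F(G)}\big)^2\lesssim sm/L+m\sqrt s\lesssim sm/L .
\]
Now apply decoupling and (T2) to $\sum_iG_i^T\otimes\overline{F(G_i)}$. Its mean is an average of $s$ times partial permutation matrices, so has norm at most $s$. We obtain $\omega_s^2\lesssim s+m\sqrt{s/L}\lesssim s^{K/2}L^{-1/2}$.
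\end{proof}

\subsection{Proof of Theorem~\ref{thm:cascade}}

\begin{lem}[Selection]\label{lem:select}
On $\Omega$, consider a family of admissible projections containing some $\Pi_0$ with $\|X-X\Pi_0\|_F\lesssim\sigma\sqrt p$. Then any minimizer $\Pi$ of $\|Y-Y\Pi\|_F$ over the family is accurate.
\end{lem}
\begin{proof}
We have $\|Y-Y\Pi\|_F\le\|Y-Y\Pi_0\|_F\le\|Y-X\Pi_0\|_F$. With $Z=Y\Pi-X$ and $Z_0=X\Pi_0-X$, this reads $\|Z\|_F^2\le\|Z_0\|_F^2+2\ang{E,Z}-2\ang{E,Z_0}$. Apply \eqref{eq:N3} to both inner products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
Work on $\Omega$ and fix a working tensor. If $s$ is reached, then $V_k^TU_k(s)$ has smallest singular value at least $1/2$. Since $V_k$ is supported on $I_k(s)$,
\begin{equation}\label{eq:frame}
\|V_k^T\Theta_kM_kx\|\ge\tfrac12\|(\Theta_kM_kx)_{I_k(s)}\|\ge\tfrac12\sqrt{Q(s)}\,\|x\|\qquad(x\in\bbR^r).
\end{equation}
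The seed start that picks a largest node from each cluster satisfies $\|V_k^T\Theta_kM_kx\|\ge\sqrt{Q_0}\|x\|$.

\emph{Condition (a).} By Lemma~\ref{lem:denoise} and \eqref{eq:N2}, the convex start estimates the restricted mean with error $\epsilon\lesssim\sigma(\omega_s+\sqrt{\kappa_s})$. By \eqref{eq:ray}, each unfolding of that mean has $\Gamma^2\gtrsim\Delta_{\min}^2Q(s)^K$. Lemma~\ref{lem:sph} applies and gives $\|V_k-U_k(s)\|\le40\sqrt r\,\eta\le1/2$.

\emph{Condition (b).} The matrix formed in the expansion is $B+Z$. The signal $B$ has rows $\theta_k(j)S_{k,z_k(j):}W$ for $j\in I_k(s)$, where $\|xW\|^2\gtrsim Q(s)q^{K-2}\|x\|^2$ by \eqref{eq:frame} or the seed bound. Thus $\Gamma^2\gtrsim\Delta_{\min}^2q^{K-2}Q(s)^2$.

The old frames have unit columns and at most $s$ nonzero rows. The noise $Z$ therefore consists of $r^{K-2}$ blocks, each of spectral norm at most $C\sigma\sqrt{\kappa_s}$ by \eqref{eq:N1}. Since $B$ has rank at most $r$, the best rank-$r$ approximation of $B+Z$ has Frobenius error at most $2\sqrt{2r}\|Z\|\lesssim\sigma\sqrt{\kappa_s}$. Lemma~\ref{lem:sph} again applies.

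\emph{The final projection.} Suppose $p$ is reached, and consider that run. Write the matrix defining $\hat U_k$ as $B+Z$, where $B$ has rank at most $r$ and $\|Z\|\lesssim\sigma\sqrt p$. With $P_k=I-\hat U_k\hat U_k^T$, we have $\|P_kB\|_F\le2\sqrt r\|Z\|$. The first inequality of \eqref{eq:frame}, applied on the $K-2$ contracted modes, gives
\[
\|P_k\Mat_k(\tX)\|_F\le2^{K-2}\|P_kB\|_F\lesssim\sigma\sqrt p .
\]
Summing over $k\ge2$ shows that this run has $\|X-X\Pi\|_F\lesssim\sigma\sqrt p$. Lemma~\ref{lem:select} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:refine}}
\begin{proof}
Put $\bar d^{\,2}=\min_ap^{-1}\sum_{z(i)=a}d_i^2$ and $d_0=\sqrt{2r/c_1}\,\bar d$. At least half of the minimizing cluster has $d_i\le d_0$, so
\begin{equation}\label{eq:R}
R_1\gtrsim\Psi(d_0).
\end{equation}
The theorem is trivial for bounded $\bar d$, so assume that $\bar d$ exceeds a large constant.

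All working tensors have the same mode-1 directions $u_a$. In the notation of Lemma~\ref{lem:sph}, each has $\Gamma\ge\sqrt3\,\sigma\sqrt p\,\bar d$. Let $\epsilon=C\sigma\sqrt p$ be the accuracy bound, so that $\eta\lesssim1/\bar d$. Put $\tau=\bar d^{\,-2}+(\log p)/p$.

Let $\Omega'$ be the event that $\Omega$ holds, the rule is accurate on all working tensors, and
\[
|\ang{U_{:a}^TE,\nu}|\le C\sigma\sqrt{\log p}\,\|\nu\|\qquad\text{for }\nu\in\{u_a\}\cup\{u_a-u_b:b\ne a\}
\]
for all $a$ and all working tensors. The vectors $U_{:a}$ and $\nu$ are deterministic, so $\bbP(\Omega')\ge1-3p^{-11}$. In Steps 1 and 2, fix a working tensor and work on $\Omega'$.

{\bf Step 1 (Accuracy along the rays).} Put $\Pi^\perp=I-\Pi$. Then $\|X\Pi^\perp\|_F=\|(Y\Pi-X)\Pi^\perp\|_F\le\epsilon$. Hence $\|u_a\Pi^\perp\|\le\epsilon/w_a\le\eta\Delta_a$, and $\|\nu\Pi^\perp\|\le2\eta\|\nu\|$ for each $\nu$ above.

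Let $\beta_b=\sum_{z(j)=b}V(j,a)\rho_j$ and $\beta=\sum_b\beta_b$. Lemma~\ref{lem:sph} gives $\beta\ge w_a\ang{V_{:a},U_{:a}}\ge w_a/2$. Write
\[
V_{:a}^TY\Pi=\beta(u_a+\xi_a),\qquad\beta\xi_a=\sum_{b\ne a}\beta_b(u_b-u_a)+V_{:a}^T(Y\Pi-X).
\]
The sum has norm $O(\eta\epsilon)$ by Lemma~\ref{lem:sph}. The last term has norm at most $\epsilon$, and its inner product with $\nu$ equals
\[
-\ang{V_{:a}^TX\Pi^\perp,\nu\Pi^\perp}-\ang{V_{:a}^TE,\nu\Pi^\perp}+\ang{(V_{:a}-U_{:a})^TE,\nu}+\ang{U_{:a}^TE,\nu}.
\]
The first term is at most $2\eta\epsilon\|\nu\|$ in absolute value. The vectors $\nu$ and $\nu\Pi^\perp$ fold into tensors of Tucker ranks at most $2r$, so \eqref{eq:N3} bounds the next two terms by $C\eta\epsilon\|\nu\|$. The last is bounded by the definition of $\Omega'$. Divide by $\beta$ and use $\epsilon/w_a\le\eta\Delta_a$ to obtain
\[
\|\xi_a\|\lesssim\eta\Delta_a,\qquad|\ang{\xi_a,\nu}|\lesssim\eta\Big(\eta+\sqrt{\tfrac{\log p}p}\Big)\Delta_a\|\nu\|\lesssim\tau\Delta_a\|\nu\| .
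\]
Taking $\nu=u_a$ shows that $\|u_a+\xi_a\|=1+O(\tau)$. Thus $e_a:=\hat u_a-u_a=O(\tau)u_a+(1+O(\tau))\xi_a$. Using \eqref{eq:basic} and $\ang{u_a,u_a-u_b}=\Delta_{ab}^2/2$, we conclude that
\begin{equation}\label{eq:centers}
\|e_a\|\le C\eta\Delta_a\le\Delta_a/8,\qquad|\ang{e_a,u_a-u_b}|\le C\tau\Delta_{ab}^2 .
\end{equation}

{\bf Step 2 (The estimated bisectors).} Since $\hat u_a$ and $u_a$ are unit vectors, $\ang{e_a,u_a}=-\|e_a\|^2/2$. Hence \eqref{eq:centers} gives
\begin{align*}
\ang{u_a,\hat u_a-\hat u_b}&=\tfrac12\Delta_{ab}^2-\tfrac12\|e_a\|^2+\tfrac12\|e_b\|^2-\ang{u_a-u_b,e_b}\ge(\tfrac12-C\tau)\Delta_{ab}^2,\\
\|\hat u_a-\hat u_b\|^2&=\Delta_{ab}^2+2\ang{u_a-u_b,e_a-e_b}+\|e_a-e_b\|^2\le(1+C\tau)\Delta_{ab}^2 .
\end{align*}
Therefore, with $\tau'=C\tau\le1/2$,
\begin{equation}\label{eq:bisector}
\ang{u_a,(\hat u_a-\hat u_b)^\circ}\ge(1-\tau')\Delta_{ab}/2 .
\end{equation}

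{\bf Step 3 (One node).} On $\Omega'$, index the full-data centers as in Lemma~\ref{lem:sph}, so that $\|V_{:a}-U_{:a}\|<1/4$. If $V(i,a)\ge1/4$, then $U(i,a)>0$ and $z(i)=a$. Thus every label retained by the algorithm is correct. A dominant node has $U(i,z(i))>1/2$, so its label is retained.

Now let $i$ be non-dominant, with $z(i)=a$. Let $\Omega_i$ be the event that the centers computed from $\tY^{(i)}$ can be indexed to satisfy \eqref{eq:centers} and \eqref{eq:bisector}. This indexing is unique. The event is determined by $\tY^{(i)}$ and contains $\Omega'$.

On $\Omega'$, the first bound of \eqref{eq:centers} shows that $\hat u_b$ is the full-data center closest to $\hat u_b^{(i)}$. An error at $i$ therefore forces $\ang{Y_{i:},(\hat u_a^{(i)}-\hat u_b^{(i)})^\circ}\le0$ for some $b\ne a$. Conditionally on $\tY^{(i)}$, on the event $\Omega_i$, this variable has mean at least $(1-\tau')\sigma d_i$. Its noise is a unit linear combination of the independent entries of $E_{i:}$. Hence
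\[
\bbP(\hat z(i)\ne z(i),\ \Omega')\le(r-1)\Psi((1-\tau')d_i).
\]

{\bf Step 4 (Summation).} Let $d'=\min(d_0,5\sqrt{\log p})$, so that $\tau'd'(d'+1)\lesssim1$. Both choices of $\Psi$ satisfy $-(\log\Psi)'(x)\le x+1$ for $x\ge0$. Thus $\Psi((1-\tau')x)\lesssim\Psi(x)$ for $x\le d'$. For $x>d'$,
\[
\Psi((1-\tau')x)\le\Psi((1-\tau')d')\lesssim\Psi(d')\le\Psi(d_0)+p^{-12}.
\]
Average over $i$, use \eqref{eq:R}, and add the probability that $\Omega'$ fails.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:stat} and~\ref{thm:worst}}\label{app:stat}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
\emph{Achievability.} Some admissible projection satisfies $X\Pi_0=X$. By Lemma~\ref{lem:select}, least squares is accurate on all working tensors on $\Omega$. Apply Theorem~\ref{thm:refine}.

\emph{Impossibility.} Choose $a,b$ with $\Delta_{ab}=\Delta_X$. Give the nodes of $T$ independent uniform labels in $\{a,b\}$. Each cluster keeps at least $3|T|$ nodes outside $T$. So for two labelings in this family, $p\ell$ equals the Hamming distance. Replacing an estimator by the nearest labeling in the family at most doubles its loss.

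The labels in $T$ are independent under the posterior. The Bayes error for node $i$ is that of testing $N(\rho_iu_a,\sigma^2I)$ against $N(\rho_iu_b,\sigma^2I)$, namely $\Phi(-d_i^*)$. The Bayes risk is therefore at least $(2p)^{-1}\sum_{i\in T}\Phi(-d_i^*)$, and the probability of exact recovery is at most $\prod_{i\in T}(1-\Phi(-d_i^*))$. Since $T$ contains the smallest $d_i^*$, we have $\sum_{i\in T}\Phi(-d_i^*)\ge|T|R_k^*$. Both bounds follow.

\emph{The neighborhood.} Write $X_{i:}=\theta(i)A_{z(i)}$. At least half of each cluster $b$ has degree at most $2$, so $\rho_i\le2\|A_b\|$ for all $i\in T$ and all $b$. A relabeled node thus has degree at most $2$ both before and after relabeling. Each cluster size changes by at most a quarter, and each degree sum by at most a half. Restoring the normalization rescales the degrees and the mode-$k$ core slices by factors in $[2/5,5/2]$.

By \eqref{eq:ray}, core norms and angle gaps change by bounded factors. So $\tN_k(\tX)\subset\tP$ with relaxed constants, and membership in $\tP(\vt)$ is preserved in the same sense. The achievability bound applies throughout $\tN_k(\tX)$, where $R_k\le R_k^*$. Since $\bbP(\ell>0)\le p\,\bbE\ell$, the last assertions follow.
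\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Every working tensor has $Q(p)\gtrsim p$. By Lemma~\ref{lem:width}, $\omega_p^2+\kappa_p\lesssim p^{K/2}L^{-1/2}$. So condition (a) of Theorem~\ref{thm:cascade} holds at $s=p$. Apply Theorem~\ref{thm:refine}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile} (Achievability)}
Put $f_l=l\vt_l^2$ and $g_l=\sqrt l\,\vt_l^2$. Call $l$ \emph{regular} if $g_j\le g_l$ for all $j\ge l$. Let $s(l)$ be the smallest allowed size that is at least $\min(C_*l,p)$, where $C_*$ is a large constant.

\begin{lem}[Locating the hubs]\label{lem:hubs}
Let $\tX\in\tP(\vt)$ and $\sigma\le1$. On $\Omega$, every working tensor satisfies $Q_0\gtrsim f_1$, $Q(p)\gtrsim N$, and
\[
Q(s(l))\gtrsim q_l-\vt_1^2\ge f_l/2\qquad\text{for all regular }l\ge2 .
\]
\end{lem}
\begin{proof}
The largest degree in a cluster is at least one, so Definition~\ref{def:profile} gives $Q_0\gtrsim f_1$. All masses of a working tensor are of order $N\gtrsim p$, which gives $Q(p)\gtrsim N$. The mean slice of a node of degree $\theta$ has norm of order $\theta N^{(K-1)/2}$. Its noise slice has norm $O(p^{(K-1)/2})$. Hence its observed norm, divided by $N^{(K-1)/2}$, lies in $[c\theta-C,C\theta+C]$. Call this ratio its score.

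Suppose $\vt_l\ge C_1$ for a large constant $C_1$. The $l$ largest nodes of each cluster have score at least $c'\vt_l$, except possibly for the one deleted node. Conversely, if the $j$-th largest node of a cluster has score at least $c'\vt_l$, then $\vt_j\gtrsim\vt_l$. Regularity then forces $j\lesssim l$. So at most $C_*l$ nodes of a mode have such a score, and $I_k(s(l))$ contains all of them. Summing their squared degrees gives the claim.

If $\vt_l<C_1$, then $g_n\le g_l$ and $\vt_n\ge c_5$ imply $l\gtrsim p$. Thus $s(l)=p$ for large $C_*$, and $Q(p)\gtrsim N\ge q_l$.
\end{proof}

\begin{proof}[Proof of achievability]
Work on $\Omega$ and put $\lambda=\log(ep)\ge\sum_{j\le n}1/j$. We construct an increasing sequence of indices $l$, starting at $l=1$, with two properties. First, $F:=f_l$ equals $\max_{j\le l}f_j$. Second, either $l=1$, or $l$ is regular and $s(l)$ is reached. By Lemma~\ref{lem:hubs}, condition (b) of Theorem~\ref{thm:cascade} may then be used with some $q\gtrsim F$.

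Suppose $F<\max_jf_j$. Let $m+1$ be the first index with $f_{m+1}>F$, and let $l'$ maximize $g_j$ over $j>m$. Then $l'$ is regular. Since $f_j=\sqrt j\,g_j$, we also have $f_{l'}=\max_{j\le l'}f_j$. Moreover,
\[
q_m=\sum_{j\le m}\frac{f_j}j\le\lambda F,\qquad h_m^2=\sum_{j>m}\frac{g_j^2}j\le\lambda g_{l'}^2,\qquad F\vt_{m+1}^2\le g_{m+1}^2\le g_{l'}^2 .
\]
By \eqref{eq:Lambda}, $\Lambda\le\lambda^{K-1}\max(F^{K-2}g_{l'}^2,\,g_{l'}^K)$. The hypothesis on the SNR therefore gives
\[
\SNR\cdot F^{K-2}f_{l'}^2\ge Cl'\lambda\qquad\text{or}\qquad\SNR\cdot f_{l'}^K\ge C(l')^{K/2}\lambda .
\]
For $s=s(l')\lesssim l'$ we have $Q(s)\gtrsim f_{l'}$, $\kappa_s\lesssim l'\lambda$ and $\omega_s^2\lesssim(l')^{K/2}$. The two alternatives imply (b) and (a), respectively. Thus $s(l')$ is reached; if it equals the previous size, no move is needed. The constants do not accumulate, because Lemma~\ref{lem:hubs} is applied afresh at each step.

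The construction ends with $F=\max_jf_j\ge N/\lambda$. Since $\Lambda\le N^{K-1}$,
\[
\SNR\cdot F^{K-2}N^2\ge\SNR\cdot\Lambda N/\lambda^{K-2}\ge Cp .
\]
So $p$ is reached by (b), if it was not reached already. This holds for every working tensor, and Theorems~\ref{thm:cascade} and~\ref{thm:refine} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile} (Impossibility)}
\begin{proof}
Let $e_a$ be the standard basis of $\bbR^r$, and set
\[
\tS=\mu(e_1+e_2)^{\otimes K}+\varepsilon(e_1-e_2)^{\otimes K}+c_3\sum_{a\ge3}e_a^{\otimes K},
\]
where $\varepsilon^2=2^{-(K+1)}c_3^2\Delta^2$ and $2^{K-1}(\mu^2+\varepsilon^2)=c_3^2$. Every core row has norm $c_3$. Rows 1 and 2 have angle gap $\Delta$, and all other pairs are orthogonal. Each cluster has exactly the degrees $\vt$, so the prior is supported on $\tP(\vt)$.

The mean is $\tX=\tX_0+\varepsilon v^{\otimes K}$. Here $\tX_0$ is deterministic, $v(l,1)=-v(l,2)=\vt_lx_l$, and $v(l,a)=0$ for $a\ge3$.

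Let $m$ attain the minimum in \eqref{eq:Lambda}. Condition on the signs in $J=([m]\cup\{j\})\setminus\{i\}$, and call the other indices \emph{hidden}. It suffices to bound the conditional correlation with $x_i$ uniformly in the revealed signs, since Cauchy--Schwarz then removes the conditioning. Put
\[
q=\sum_{l\in J}\vt_l^2,\qquad h^2=\sum_{l\notin J}\vt_l^4,\qquad t=\max_{l\notin J}\vt_l^2\le h .
\]
We have $q\le2q_m$. Since $\vt_i\le2$ and $\vt_n\ge c_5$, we also have $h\lesssim h_m$ and $t\lesssim\vt_{m+1}^2$. Hence $\Lambda':=\max(q^{K-1}t,\,q^{K-2}h^2,\,h^K)\lesssim\Lambda$.

Apply (T3) to $\tY/\sigma$. The $d=0$ term vanishes, and deterministic shifts do not affect the other cumulants. The squared correlation is therefore at most
\begin{equation}\label{eq:ld}
\sum_{d=1}^D\frac{(2^K\varepsilon^2/\sigma^2)^d}{d!}\sum_{(l_{bk})\in[n]^{d\times K}}\mathrm{cum}\Big(x_i,\prod_kx_{l_{1k}},\dots,\prod_kx_{l_{dk}}\Big)^2\prod_{b,k}\vt_{l_{bk}}^2 .
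\end{equation}
By the partition formula, a joint cumulant of $d+1$ variables bounded by one is at most $\sum_\pi(|\pi|-1)!\le(d+1)^d$ in absolute value.

Consider an array $(l_{bk})$ with nonzero cumulant. Let $V$ be the number of distinct hidden indices other than $i$ that appear in it. Let $U$ be the number of its positions that hold hidden indices. Each of the $V$ indices appears an even number of times, since otherwise flipping its sign would negate the cumulant. Hence $U\ge2V$.

Form the bipartite incidence graph between the $d$ rows and these $V$ indices together with $i$. This graph is connected, since a cumulant vanishes when its arguments split into two independent groups. It has $d+V+1$ vertices and at most $U$ edges, so $U\ge d+V$.

Group the arrays by their pattern. A pattern records which positions are revealed, which hold $i$, and which of the other positions hold equal indices. There are at most $(Kd+2)^{Kd}$ patterns. Within a pattern, we bound the sum of $\prod\vt_{l_{bk}}^2$ as follows. Each revealed position contributes $q$. Each occurrence of $i$ contributes at most $t$. Any other hidden index, appearing $u\ge2$ times, contributes at most $h^2t^{u-2}$. The total is at most
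\[
W=q^{Kd-U}h^{2V}t^{U-2V}.
\]
If $q\le h$, then $W\le h^{Kd}$. Otherwise $t\le h<q$, so $W$ decreases in $U$, and
\[
W\le\begin{cases}(q^{K-2}h^2)^V(q^{K-1}t)^{d-V},&V\le d\quad(\text{using }U\ge d+V),\\ q^{Kd-2V}h^{2V}\le(q^{K-2}h^2)^d,&V>d\quad(\text{using }U\ge2V).\end{cases}
\]
In every case $W\le(\Lambda')^d$.

Since $(d+1)^{2d}(Kd+2)^{Kd}/d!\le(CD^{K+1})^d$, the sum \eqref{eq:ld} is at most $\sum_{d\ge1}y^d$ with $y=CD^{K+1}\SNR\cdot\Lambda$. This is at most $2y$ when $y\le1/2$. When $y>1/2$, the bound $2y$ holds because a squared correlation is at most one.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:pareto}}
\begin{proof}
We have $\vt_l\asymp(n/l)^{1/\alpha}$, so $N=p^{\max(1,2/\alpha)}$ up to a logarithm. If $\alpha\ge4$, taking $m=1$ gives $\Lambda\lesssim(p\log p)^{K/2}$, which matches the general lower bound.

If $\alpha<4$, then $h_m^2\lesssim m\vt_m^4\lesssim q_m\vt_{m+1}^2$ and $h_m\lesssim q_m$. Hence $\Lambda\asymp\min_mq_m^{K-1}\vt_m^2$. For $2<\alpha<4$ we have $q_m\asymp m\vt_m^2$, and so $\Lambda\asymp\min(p^{2K/\alpha},p^{K-1})$. For $\alpha\le2$, every $q_m$ equals $N$ up to a logarithm, so $\Lambda$ equals $N^{K-1}$ up to logarithms. This proves the formulas.

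Now let $\alpha<2K/(K-1)$. If $N^{K-1}\SNR\le C$, then Lemma~\ref{lem:margin} gives $\max_kR_k\gtrsim1$, and the last claim is trivial. So assume $N^{K-1}\SNR\ge C$.

Choose $b$ with $\max(0,1-2/\alpha)<b<1/K$. The sequence $\vt_j^2/j^{b-1}$ is decreasing, so $q_l\gtrsim N(l/n)^b$. Therefore
\[
\SNR\cdot q_l^K\gtrsim N^{K-1}\SNR\cdot l\,(n/l)^{1-bK}\gtrsim N^{K-1}\SNR\cdot\kappa_{s(l)} .
\]
Since $\alpha<4$, every index is regular. Also $q_l-\vt_1^2\asymp q_l\asymp q_{l/2}$ for even $l$. Starting from the seeds, Lemma~\ref{lem:hubs} and condition (b) show that $s(2),s(4),s(8),\dots$ are reached in turn, ending with $p$. Apply Theorems~\ref{thm:cascade} and~\ref{thm:refine} on each mode.
\end{proof}

\end{document}
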